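# A short proof of the mean-field limit for particles interacting through noisy weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Zhou proved a quantitative mean-field limit for diffusions whose interaction weights solve their own SDEs. We give a short proof of their results, including well-posedness of the limit equation. One Gronwall argument treats bounded and unbounded interactions together. It also removes their sub-Gaussian hypothesis and gives the optimal mean-square rate $1/N$ in both cases. The main idea is to truncate the average weight at a vertex rather than each individual weight.

## 1. The theorem

### The particle system

Write $\mathcal C_k=C(\mathbb R_+,\mathbb R^k)$. For $i,j\ge1$ with $i\ne j$, take the following mutually independent objects:

- marks $\xi_i$ with law $\pi$ on a measurable space $E$;
- marks $\eta_{ij}$ with law $\pi^\dagger$ on a measurable space $E^\dagger$;
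- Brownian motions $B^i$ in $\mathbb R^m$ and $W^{ij}$ in $\mathbb R$.

We call $v_i=(\xi_i,B^i)$ and $e_{ij}=(\eta_{ij},W^{ij})$ the vertex and edge *inputs*. Let $F:E\to\mathbb R^d$ and $G:E^2\times E^\dagger\to\mathbb R$ be measurable. For $N\ge2$, with indices in $\{1,\dots,N\}$, consider

$$
\begin{aligned}
dX^{i,N}_t&=b(X^{i,N}_t)\,dt+\sigma(X^{i,N}_t)\,dB^i_t+\frac1{N-1}\sum_{j\ne i}\phi(U^{ij,N}_t)\,\gamma(X^{i,N}_t,X^{j,N}_t)\,dt,\\
dU^{ij,N}_t&=\alpha(X^{i,N}_t,X^{j,N}_t,U^{ij,N}_t)\,dt+\beta(X^{i,N}_t,X^{j,N}_t,U^{ij,N}_t)\,dW^{ij}_t,
\end{aligned}\tag{1}
$$

with $X^{i,N}_0=F(\xi_i)$ and $U^{ij,N}_0=G(\xi_i,\xi_j,\eta_{ij})$. We make two assumptions.

**(A)** The functions $b,\sigma,\gamma,\alpha,\beta$ are bounded and Lipschitz, $\phi:\mathbb R\to\mathbb R$ is Lipschitz, and $\mathbb E[|F(\xi_1)|^2+G(\xi_1,\xi_2,\eta_{12})^2]<\infty$.

**(H)** $\displaystyle\sup_{p,q\in E}\int\phi(G(p,q,r))^2\,\pi^\dagger(dr)<\infty$.

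The coefficients of (1) are locally Lipschitz with linear growth, so (1) has a pathwise unique strong solution.

### The limit equation

All filtrations are completed, and indistinguishable processes are identified. Given continuous adapted $\mathbb R^d$-valued processes $X,\tilde X$, the *edge equation with endpoints $(X,\tilde X)$* is

$$
dU_t=\alpha(X_t,\tilde X_t,U_t)\,dt+\beta(X_t,\tilde X_t,U_t)\,dW_t .\tag{2}
$$

Its coefficients are adapted, bounded and uniformly Lipschitz in $U$. It therefore has a unique solution for each initial value.

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ be a stochastic basis carrying an $\mathcal F_0$-measurable $\xi\sim\pi$ and an $m$-dimensional $(\mathcal F_t)$-Brownian motion $B$. To add an independent neighbour and an edge, form

$$
\hat\Omega=\Omega\times\Omega\times(E^\dagger\times\mathcal C_1)
$$

with the product measure and the product filtration. The third factor has coordinates $e=(\eta,W)$, the law of $e_{12}$, and the filtration generated by $\eta$ and $W$. A variable $Z$ on $\Omega$ is read on the first factor, and $Z'$ denotes its copy on the second. We write $\mathbb E'$ for integration over the last two factors.

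For a continuous adapted process $X$ on $\Omega$, let $U^X$ solve (2) on $\hat\Omega$ with endpoints $(X,X')$ and initial value $G(\xi,\xi',\eta)$. Put

$$
\Lambda_t(X)=\mathbb E'\big[\phi(U^X_t)\,\gamma(X_t,X'_t)\big].
$$

We check in Section 4 that this is well defined. The limit equation is

$$
X_t=F(\xi)+\int_0^t\big(b(X_s)+\Lambda_s(X)\big)\,ds+\int_0^t\sigma(X_s)\,dB_s .\tag{3}
$$

**Theorem.** *Assume (A) and (H). For every $T>0$ there is a constant $C_T$ such that the following hold.*

**(a)** *On every such basis, (3) has a pathwise unique continuous adapted solution $X$. The law of $(\xi,X)$ does not depend on the basis or on the choice of $(\xi,B)$. Moreover, $\mathbb E|X_t-X_s|^2\le C_T(t-s)$ for $0\le s\le t\le T$.*

**(b)** *Let $\bar X^i$ solve (3) with input $(\xi_i,B^i)$. Let $\bar U^{ij}$ solve (2) with endpoints $(\bar X^i,\bar X^j)$, noise $W^{ij}$ and initial value $G(\xi_i,\xi_j,\eta_{ij})$. For all $N\ge2$,*

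$$
\mathbb E\Big[\sup_{t\le T}\big(|X^{1,N}_t-\bar X^1_t|^2+|U^{12,N}_t-\bar U^{12}_t|^2\big)\Big]\le\frac{C_T}N .
$$

**(c)** *Let $f_t=\mathrm{Law}(\bar X^1_t,\bar X^2_t,\bar U^{12}_t)$, and let $\mathcal W_1$ be the Wasserstein distance for the norm $|(x,y,u)|=|x|+|y|+|u|$. For all $N\ge2$,*

$$
\sup_{t\le T}\mathbb E\,\mathcal W_1\Big(\frac1{N(N-1)}\sum_{i\ne j}\delta_{(X^{i,N}_t,X^{j,N}_t,U^{ij,N}_t)},\,f_t\Big)\le C_T\,N^{-1/(2d+1)} .
$$

The rate in (b) is optimal. Take $d=1$, $b=\sigma=\alpha=\beta=0$, $\gamma=1$ and $\phi(u)=u$, and let the initial weights be independent uniform signs. Then $\Lambda=0$ and $\mathbb E|X^{1,N}_t-\bar X^1_t|^2=t^2/(N-1)$.

## 2. Previous results and what is new

The model and the best previous results are due to Fournier and Zhou [FZ, Theorems 8 and 9]. They assume (A) and consider three further conditions:

- **(B)** $\phi$ is bounded.
- **(M)** $\sup_{p,q}\int G(p,q,r)^2\,\pi^\dagger(dr)<\infty$.
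- **(SG)** $\mathbb E\exp(\theta\, G(\xi_1,\xi_2,\eta_{12})^2)<\infty$ for some $\theta>0$.

They prove well-posedness under (B) or (M), and they prove (b) and (c) under (B). Under (M) and (SG) together, they prove (c) and, in place of (b),

$$
\mathbb E\Big[\sup_{t\le T}\big(|X^{1,N}_t-\bar X^1_t|+|U^{12,N}_t-\bar U^{12}_t|\big)\Big]\le C_T\,e^{C_T\sqrt{\log N}}\,N^{-1/2}.\tag{4}
$$

I know of no other proof of these results. Related limit theorems treat countable state spaces [BW], or additive particle noise with weights that solve ODEs [CD, CP].

**The Theorem contains the results of [FZ].** Each of (B) and (M) implies (H). By Cauchy–Schwarz, (b) gives (4) without the factor $e^{C_T\sqrt{\log N}}$.

The limit equation is also the same. In [FZ], a solution must satisfy the increment bound in (a) by definition. For such $X$, the edge process is written as $U^X=\Gamma(\xi,X,\xi',X',\eta,W)$ a.s., with a universal measurable map $\Gamma$. The drift is then defined by integrating $\phi(\Gamma_t)\gamma(X_t,X_t')$ over $(\xi',X',\eta,W)$. By Fubini's theorem this equals $\Lambda_t(X)$, whichever $\Gamma$ is chosen. Since (a) shows that the increment bound is automatic, the two notions of solution coincide. Our proof does not use $\Gamma$.

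**What is new.** For unbounded $\phi$, estimate (b) is new, and so is the removal of (SG). The proof keeps the classical scheme of a fixed point followed by a synchronous coupling [Sz], as [FZ] does. It is simpler in three ways.

1. **Unbounded weights need no separate proof.** In [FZ], (4) has its own seven-step argument. It uses Gaussian moments obtained by time change, truncation at height of order $\sqrt{\log N}$, $L^1$ martingale estimates, and a recursion over short time intervals. The elementary Lemma of Section 5 replaces all of this.
2. **No universal solution map is constructed.** We solve the edge equation on a product space, where Fubini's theorem gives measurability. This removes the Euler scheme, its almost sure convergence, and the admissibility and non-anticipativity checks.
3. **No partition of the edges is needed for (c).** Averaging over permutations replaces the explicit decomposition into matchings and its parity cases.

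The Lemma is a form of Schur's test [Sc] that allows exceptional rows. Bounds on row and column sums are a familiar hypothesis for deterministic weights; see for example [LYZ]. Viewing the solution as a function on the space of inputs goes back to Tanaka [T], and is applied to networks in [CD]. The permutation average is Hoeffding's device for $U$-statistics [Ho].

Besides textbook stochastic calculus, we use one outside result, and only for (c). It concerns i.i.d. samples and is used in the same way in [FZ].

**Fournier–Guillin bound** ([FG, Theorem 1] with $p=1$, $q=2$). *If $Z_1,\dots,Z_k$ are i.i.d. with law $f$ on $\mathbb R^n$, where $n\ge3$, then*

$$
\mathbb E\,\mathcal W_1\Big(\frac1k\sum_{l=1}^k\delta_{Z_l},f\Big)\le C_n\,\big(\mathbb E|Z_1|^2\big)^{1/2}\,k^{-1/n}.\tag{5}
$$

## 3. Standard facts

Fix $T$. Constants $C$ depend only on $T$ and the data of the model. For $t\le T$, write $\|Z\|_t^2=\mathbb E\sup_{s\le t}|Z_s|^2$. For a Brownian motion $M$ and progressive integrands $u,w$, the Cauchy–Schwarz and Doob inequalities give

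$$
\Big\|\int_0^\cdot u_s\,ds+\int_0^\cdot w_s\,dM_s\Big\|_t^2\le C\int_0^t\mathbb E\big[|u_s|^2+|w_s|^2\big]\,ds .\tag{6}
$$

This also holds conditionally on the time-zero $\sigma$-field: multiply $u$ and $w$ by the indicator of a time-zero event.

Suppose $U$ and $V$ solve (2) with the same noise and initial value, and with endpoints $(X,\tilde X)$ and $(Y,\tilde Y)$. Then $\|U-V\|_T<\infty$ because $\alpha,\beta$ are bounded. Since they are also Lipschitz, (6) and Gronwall's lemma give

$$
\|U-V\|_t^2\le C\big(\|X-Y\|_t^2+\|\tilde X-\tilde Y\|_t^2\big).\tag{7}
$$

Finally, the Itô integral of a bounded continuous adapted process is the limit in probability of its Riemann sums [RY, Chapter IV, §2]. This has the following consequence.

**(R)** An identity involving such integrals depends only on the joint law of the processes in it. It is therefore preserved under a change of filtration or probability space, provided this law is unchanged, the integrands remain adapted, and the driving processes remain Brownian motions for the filtration.

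## 4. The limit equation: proof of (a)

**The drift is bounded.** Let $X$ be continuous and adapted, and let $\mathcal V$ be the $\sigma$-field of the first two factors of $\hat\Omega$. By independence, $W$ remains a Brownian motion if $\mathcal V$ is added to the filtration at time zero. By (R) and the conditional form of (6),

$$
\mathbb E\Big[\sup_{t\le T}|U^X_t-U^X_0|^2\,\Big|\,\mathcal V\Big]\le C .
$$

Now $|\phi(U^X_t)|\le|\phi(G(\xi,\xi',\eta))|+C|U^X_t-U^X_0|$. So (H) gives a constant $K>0$, independent of $X$ and of the basis, with

$$
\mathbb E\Big[\sup_{t\le T}\phi(U^X_t)^2\,\Big|\,\mathcal V\Big]\le K^2 .\tag{8}
$$

In particular, $\mathbb E'\sup_{t\le T}\phi(U_t^X)^2\le K^2$ a.s. Hence $\Lambda(X)$ is well defined and bounded by $K\sup|\gamma|$ on $[0,T]$. It is continuous by dominated convergence and adapted by Fubini's theorem. It follows that every solution of (3) has $\|X\|_T<\infty$ and satisfies the increment bound in (a).

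**Existence and pathwise uniqueness.** For continuous adapted $X$ and $Y$,

$$
\begin{aligned}
\Lambda_t(X)-\Lambda_t(Y)={}&\mathbb E'\big[(\phi(U^X_t)-\phi(U^Y_t))\,\gamma(X_t,X'_t)\big]\\
&+\mathbb E'\big[\phi(U^Y_t)\,(\gamma(X_t,X'_t)-\gamma(Y_t,Y'_t))\big].
\end{aligned}
$$

By Cauchy–Schwarz and (8),

$$
|\Lambda_t(X)-\Lambda_t(Y)|^2\le C\,\mathbb E'\big[|U^X_t-U^Y_t|^2+|X_t-Y_t|^2+|X'_t-Y'_t|^2\big].
$$

By (7), the expectation of the right side is at most $C\|X-Y\|_t^2$.

Let $\Phi(X)$ be the right side of (3). The map $\Phi$ sends the Banach space of continuous adapted processes on $[0,T]$ with $\|X\|_T<\infty$ into itself. By (6),

$$
\|\Phi(X)-\Phi(Y)\|_t^2\le C\int_0^t\|X-Y\|_s^2\,ds .
$$

Iterating gives $\|\Phi^k(X)-\Phi^k(Y)\|_T^2\le\frac{(CT)^k}{k!}\|X-Y\|_T^2$. Some iterate of $\Phi$ is thus a contraction, and $\Phi$ has a unique fixed point. By uniqueness, the fixed points for different $T$ are consistent. They define the unique solution on $\mathbb R_+$.

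**Uniqueness in law.** Apply the above on the canonical basis $E\times\mathcal C_m$, equipped with the law of $v_1$. After modification on null sets, the solution and its edge process are measurable path-valued functions $\mathsf F(v)$ and $\mathsf G(v,v',e)$ of the inputs.

On any other basis, put $v=(\xi,B)$ and $X=\mathsf F(v)$. The triple $(v,v',e)$ has the canonical law. The processes $X$ and $\mathsf G(v,v',e)$ are adapted, because their values at time $t$ are a.s. functions of the inputs up to time $t$.

By (R), $\mathsf G(v,v',e)$ solves the equation defining $U^X$, so it equals $U^X$. Integrating over $(v',e)$ gives $\Lambda(X)=\Lambda(\mathsf F)(v)$. By (R) again, $X$ solves (3). The unique solution is therefore always $\mathsf F(\xi,B)$, which proves (a). $\square$

## 5. The coupling estimate: proof of (b)

Fix $N$ and drop it from the superscripts. Denote the average over the neighbours of vertex $1$ by

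$$
\langle z_j\rangle=\frac1{N-1}\sum_{j=2}^Nz_j .
$$

A random family indexed by vertices and edges is *exchangeable* if its joint law is invariant under permutations of the vertex labels.

The difficulty is that the particle errors are multiplied by unbounded weights with which they are correlated. The next lemma controls such products through the average weight alone. It assumes no independence.

**Lemma.** *Let $a_{ij}=a_{ji}\ge0$ and $h_i\in[0,1]$ form an exchangeable family, and put $R=\langle a_{1j}\rangle$. For every $L>0$,*

$$
\mathbb E\big[\langle a_{1j}(h_1+h_j)\rangle^2\big]\le4L^2\,\mathbb E[h_1^2]+8\,\mathbb E\big[R^2\mathbf 1_{R>L}\big].
$$

*Proof.* Let $Q=\langle a_{1j}(h_1+h_j)\rangle$. We have $Q\le2R$. By Cauchy–Schwarz, we also have $Q^2\le2R\,\langle a_{1j}(h_1^2+h_j^2)\rangle$. Use the first bound when $R>L$ and the second otherwise:

$$
Q^2\le2L\,\langle a_{1j}(h_1^2+h_j^2)\rangle+4R^2\mathbf 1_{R>L}.
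$$

Swapping the labels $1$ and $j$ shows that $\mathbb E[a_{1j}h_j^2]=\mathbb E[a_{1j}h_1^2]$. The first term on the right therefore has expectation $4\,\mathbb E[LRh_1^2]$. Finally, $LRh_1^2\le L^2h_1^2+R^2\mathbf 1_{R>L}$. $\square$

**The limit array.** By Section 4 and (R),

$$
\bar X^i=\mathsf F(v_i),\qquad\bar U^{ij}=\mathsf G(v_i,v_j,e_{ij}).\tag{9}
$$

The definition of $\Lambda$ and the bound (8), both read on the canonical basis, now say that for $t\le T$,

$$
\Lambda_t(\bar X^1)=\mathbb E\big[\phi(\bar U^{12}_t)\gamma(\bar X^1_t,\bar X^2_t)\,\big|\,v_1\big],\qquad
\mathbb E\big[\phi(\bar U^{ij}_t)^2\,\big|\,v_i,v_j\big]\le K^2 .\tag{10}
$$

Relabelling the inputs relabels the solution of (1), by pathwise uniqueness. It also relabels the array (9). Hence $(X^i,\bar X^i,U^{ij},\bar U^{ij})$ is exchangeable.

Square-integrable variables of the form $\zeta_j=g(v_1,v_j,e_{1j},e_{j1})$, $j\ge2$, are i.i.d. given $v_1$. They therefore satisfy

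$$
\mathbb E\big|\langle\zeta_j\rangle-\mathbb E[\zeta_2\,|\,v_1]\big|^2\le\frac{\mathbb E|\zeta_2|^2}{N-1}.\tag{11}
$$

**The Gronwall argument.** Put $D(t)=\|X^1-\bar X^1\|_t^2$. This is finite, since (A) and (6) give first $\|U^{1j}\|_T<\infty$ and then $\|X^1\|_T<\infty$. By (7) and exchangeability,

$$
\|U^{1j}-\bar U^{1j}\|_t^2\le CD(t).\tag{12}
$$

At a fixed time $t\le T$, the interaction drifts of $X^1$ and $\bar X^1$ differ by $I_1+I_2+I_3$, where

$$
\begin{aligned}
I_1&=\big\langle(\phi(U^{1j}_t)-\phi(\bar U^{1j}_t))\,\gamma(X^1_t,X^j_t)\big\rangle,\\
I_2&=\big\langle\phi(\bar U^{1j}_t)\,(\gamma(X^1_t,X^j_t)-\gamma(\bar X^1_t,\bar X^j_t))\big\rangle,\\
I_3&=\big\langle\phi(\bar U^{1j}_t)\,\gamma(\bar X^1_t,\bar X^j_t)\big\rangle-\Lambda_t(\bar X^1).
\end{aligned}
$$

Jensen's inequality and (12) give $\mathbb E|I_1|^2\le CD(t)$. By (10) and (11), $\mathbb E|I_3|^2\le C/N$.

For $I_2$, apply the Lemma with

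$$
a_{ij}=|\phi(\bar U^{ij}_t)|+|\phi(\bar U^{ji}_t)|,\qquad h_i=|X^i_t-\bar X^i_t|\wedge1,\qquad L=4K .
$$

Since $\gamma$ is bounded and Lipschitz, $|I_2|\le C\langle a_{1j}(h_1+h_j)\rangle$. By (10), $\rho:=\mathbb E[a_{12}\,|\,v_1]\le2K$ and $\mathbb E[a_{12}^2]\le4K^2$. On the event $\{R>4K\}$ we thus have $R\le2(R-\rho)$, and (11) gives

$$
\mathbb E\big[R^2\mathbf 1_{R>4K}\big]\le4\,\mathbb E\big[(R-\rho)^2\big]\le\frac{16K^2}{N-1}.
$$

As $\mathbb E[h_1^2]\le D(t)$, the Lemma yields $\mathbb E|I_2|^2\le CD(t)+C/N$.

Since $b$ and $\sigma$ are Lipschitz, these three bounds and (6) give

$$
D(t)\le C\int_0^t\Big(D(s)+\frac1N\Big)\,ds .
$$

By Gronwall's lemma, $D(T)\le C/N$. Together with (12), this proves (b). $\square$

## 6. The empirical measure: proof of (c)

Fix $t\le T$. Put $Z^{ij}=(X^i_t,X^j_t,U^{ij}_t)$ and $\bar Z^{ij}=(\bar X^i_t,\bar X^j_t,\bar U^{ij}_t)$, and let $k=\lfloor N/2\rfloor\ge N/3$. The empirical measure $\mu$ in (c) is the average, over all permutations $\tau$ of $\{1,\dots,N\}$, of

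$$
\mu_\tau=\frac1k\sum_{l=1}^k\delta_{Z^{\tau(2l-1),\tau(2l)}},
$$

because every ordered pair occurs equally often. By exchangeability, all the $\mu_\tau$ have the same law. Convexity of $\mathcal W_1(\cdot,f_t)$ and the triangle inequality give

$$
\mathbb E\,\mathcal W_1(\mu,f_t)\le\mathbb E\,\mathcal W_1(\mu_{\mathrm{id}},f_t)\le\mathbb E|Z^{12}-\bar Z^{12}|+\mathbb E\,\mathcal W_1\Big(\frac1k\sum_{l=1}^k\delta_{\bar Z^{2l-1,2l}},f_t\Big).
$$

The first term on the right is at most $CN^{-1/2}$ by (b).

By (9), the variables $\bar Z^{2l-1,2l}$ are i.i.d. with law $f_t$. Their second moments are bounded uniformly in $t\le T$, since $\|\bar X^1\|_T$ and $\|\bar U^{12}\|_T$ are finite. By (5) with $n=2d+1\ge3$, the second term is at most $CN^{-1/(2d+1)}$. This proves (c). $\square$
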